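# A short proof of the dilute second-gradient homogenization formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacca, Bigoni, Dal Corso and Veber found a closed formula for the sixth-order tensor of the Mindlin solid that matches the energy of a dilute elastic composite under quadratic boundary displacements. We prove it in about a page, using one integration by parts, the Cauchy–Schwarz inequality and the triangle inequality. The proof needs fewer hypotheses than the original and gives an explicit remainder. It also repairs the last step of the original argument, which passes from equilibrated to arbitrary quadratic displacements.

## 1. Known results and what is new

Consider a cell made of a matrix with elasticity tensor $C^1$ and an inclusion of small volume fraction $f$. Write its ordinary effective tensor as $C^{eq}=C^1+f\tilde C$. Bigoni and Drugan [4] identified higher-order moduli for such a cell by comparing energies under quadratic boundary displacements. Building on this, Bacca, Bigoni, Dal Corso and Veber [1] found that the energy mismatch with a homogeneous Mindlin solid vanishes to first order in $f$ for

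$$
A^{eq}_{ijhlmn}=-\frac{f\rho^2}{4}\left(\tilde C_{ihln}\delta_{jm}+\tilde C_{ihmn}\delta_{jl}+\tilde C_{jhln}\delta_{im}+\tilde C_{jhmn}\delta_{il}\right)+o(f), \tag{1}
$$

where $\rho$ is the radius of inertia of the cell. Their hypotheses are:

- **GP1.** Both phases have their centroid at the origin.
- **GP2.** Both phases have spherical inertia tensors.
- **GP3.** The radius of inertia of the inclusion tends to zero with $f$.

The leading term of (1) is positive definite exactly when $\tilde C$ is negative definite [2]. Hypothesis GP2 was removed in [3] by adapting the lemmas of [1]. I know of no other proof.

The proof in [1] rests on four lemmas. Two remove the interaction between the linear and quadratic data, one for each body. The first of these assumes an asymptotic expansion of the displacement in a power of $f$. The other two squeeze each energy between a primal and a complementary bound. This requires statically admissible fields, expansions involving inverse tensors, and a complementary energy principle for Mindlin solids.

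**The new proof.** We write the energy of the composite as an explicit integral minus the square of a seminorm of the boundary data. The linear part of the data has seminorm $O(\sqrt f)$. The quadratic part has seminorm $o(\sqrt f)$, because its strain vanishes at the point to which the inclusion shrinks. The triangle inequality then handles the quadratic term and the interaction term together.

No complementary energy, inverse tensor, assumed expansion or regularity theory is used. The same argument also gives:

- an explicit remainder, for any measurable inclusion and without GP2;
- the energy match when $A^{eq}$ is not positive, where the bounds of [1] do not apply;
- a valid proof that the tensor is unique.

The last item needs a correction to [1]. The energy calculations there concern quadratic fields that are in equilibrium without body force, and step (viii) then drops this restriction. We allow every quadratic field, together with the constant body force that sustains it. This force is zero for all data treated in the lemmas of [1]. Section 4 shows that for the remaining data the statement is false if the force is omitted.

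The tools are classical. The $O(\sqrt f)$ bound is the standard energy estimate for small inclusions, as in [5, 6], and we reprove it in one line. Body forces have been combined with quadratic boundary conditions before, for a different purpose, in [7].

## 2. Setting and statement

Let $\Omega\subset\mathbb R^N$ be a fixed bounded Lipschitz domain. Write $\langle\cdot\rangle$ for the average over $\Omega$, and $\|h\|=\langle|h|^2\rangle^{1/2}$. The strain of a displacement $u$ is $e(u)$, and $(\nabla^2u)_{ijh}=u_{h,ij}$. For a tensor $T$ we write $T[\xi]=T\xi\cdot\xi$. Fourth-order tensors have the usual minor and major symmetries. Sixth-order tensors satisfy $A_{ijhlmn}=A_{jihlmn}=A_{lmnijh}$.

**The composite.** The inclusion is a measurable set $D=D_f\subset\Omega$ with $|D|=f|\Omega|$. The elasticity tensor $C(x)$ equals $C^2$ in $D$ and $C^1$ elsewhere. Both phases may be anisotropic, and they satisfy $C^i[\xi]\ge\kappa|\xi|^2$ for symmetric $\xi$, with $\kappa>0$. We assume only GP1 and GP3:

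$$
\int_\Omega x=\int_D x=0,\qquad r^2:=\frac1{|D|}\int_D|x|^2\to0\quad\text{as }f\to0. \tag{H}
$$

Put $J=\langle x\otimes x\rangle$. Under GP2, $J=\rho^2I$.

**The data.** The boundary displacement is

$$
g=a+q,\qquad a_i=\alpha_{ij}x_j,\qquad q_i=\beta_{ijk}x_jx_k,
$$

and $\chi=\nabla^2g$ is constant. As in [1], choose any constant auxiliary tensor $C^*=C^1+O(f)$. Both bodies carry the same constant body force

$$
b=-\operatorname{div}\big(C^*e(g)\big).
$$

The data denoted $\beta^{\diamond*}$ in [1] are exactly those with $b=0$.

**The two energies.** All energies are multiplied by $2/|\Omega|$. The energy of the composite is

$$
W(g)=\inf_{v\in H^1_0}\ \big\langle C[e(g+v)]-2b\cdot v\big\rangle .
$$

For linear data $b=0$, and ordinary homogenization defines $C^{eq}$ and $\tilde C$ by

$$
C^{eq}[e(a)]=W(a),\qquad C^{eq}=C^1+f\tilde C. \tag{2}
$$

The Mindlin solid has tensors $C^{eq}$ and $A$. Its displacement and normal derivative agree with those of $g$ on $\partial\Omega$, so its energy functional is

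$$
F(v)=\big\langle C^{eq}[e(g+v)]+A[\chi+\nabla^2v]-2b\cdot v\big\rangle,\qquad v\in H^2_0 .
$$

If $A$ is positive semidefinite, its energy is $W_M(g)=\inf F$. For other $A$ there need be no minimum principle. In that case we take $C^*=C^{eq}$ and let $W_M(g)$ be the value of $F$ at an equilibrium, that is, at a stationary point. The proof shows that this is well defined. Remark 2 treats other choices of $C^*$.

The **mismatch** is $G(g)=W(g)-W_M(g)$. It is the difference of the total potential energies, since the omitted term $-2\langle b\cdot g\rangle$ is common to both bodies. When $b=0$ it is the strain-energy mismatch of [1].

Finally, define

$$
A^\circ_{ijhlmn}=-\frac f4\left(\tilde C_{ihln}J_{jm}+\tilde C_{ihmn}J_{jl}+\tilde C_{jhln}J_{im}+\tilde C_{jhmn}J_{il}\right).
$$

For $J=\rho^2I$ this is the leading term of (1). For general $J$ it is the tensor of [3].

> **Theorem.** Assume (H) and put $\delta=r+\sqrt f$, so that $\delta\to0$. Then $\tilde C=O(1)$, and
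> $$G(g)=(A^\circ-A)[\chi]+O(f\delta). \tag{3}$$
> Consequently, the mismatch is $o(f)$ for every $g$ if and only if $A=A^\circ+o(f)$.
>
> Moreover, $C^{eq}$ is positive definite, and $A^\circ$ is positive definite if and only if $\tilde C$ is negative definite.

The implied constants depend only on $\Omega$, $C^1$, $C^2$, and bounds for $|C^*-C^1|/f$, $|\alpha|$ and $|\beta|$. Thus $A$, $\alpha$ and $\beta$ may vary with $f$. In particular, (3) with $b=0$ gives the strain-energy match of [1] for all its data $\beta^{\diamond*}$.

## 3. Proof

**Step 1: the composite.** Integration by parts gives $\langle b\cdot v\rangle=\langle C^*e(g)\cdot e(v)\rangle$ for $v\in H^1_0$. Hence the quantity minimized in $W(g)$ is

$$
\langle C[e(g)]\rangle+2\big\langle(C-C^*)e(g)\cdot e(v)\big\rangle+\langle C[e(v)]\rangle .
$$

Minimizing first along each line $\{tv:t\in\mathbb R\}$, we obtain

$$
W(g)=\langle C[e(g)]\rangle-R(g)^2,\qquad
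R(g):=\sup_{\substack{v\in H^1_0\\ \langle C[e(v)]\rangle=1}}\big|\big\langle(C-C^*)e(g)\cdot e(v)\big\rangle\big| . \tag{4}
$$

The function $R$ is a seminorm in $g$. By Cauchy–Schwarz,

$$
R(g)\le\kappa^{-1/2}\,\|(C-C^*)e(g)\|. \tag{5}
$$

Now $C-C^*=(C^2-C^1)\mathbf 1_D+O(f)$, the strain $e(a)$ is constant, and $e(q)$ is linear in $x$. Since $\|\mathbf 1_D\|=\sqrt f$ and $\|\mathbf 1_D\,x\|=r\sqrt f$, inequality (5) gives

$$
R(a)=O(\sqrt f),\qquad R(q)=O(\delta\sqrt f).
$$

The first bound and (4) show that $W(a)=C^1[e(a)]+O(f)$, so $\tilde C=O(1)$. The two bounds and the triangle inequality give

$$
|R(a+q)^2-R(a)^2|\le R(q)\big(2R(a)+R(q)\big)=O(f\delta).
$$

By (H), $\langle Ce(a)\cdot e(q)\rangle=0$ and $\langle C[e(q)]\rangle=\langle C^1[e(q)]\rangle+O(fr^2)$. Subtracting (4) for $a$ from (4) for $g$, and using (2), we therefore get

$$
W(g)=C^{eq}[e(a)]+\langle C^1[e(q)]\rangle+O(f\delta). \tag{6}
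$$

**Step 2: the Mindlin solid.** Since $\langle e(v)\rangle=0$ for $v\in H_0^1$, we have $\|e(a+v)\|\ge|e(a)|$. Thus (2) gives $C^{eq}[\xi]\ge\kappa|\xi|^2$.

Put $s=(C^{eq}-C^*)e(g)$, so that $\|s\|=O(f)$. For $v\in H^2_0$ we have $\langle\nabla^2v\rangle=0$, and the same expansion as in Step 1 gives

$$
F(v)-F(0)=2\langle s\cdot e(v)\rangle+\big\langle C^{eq}[e(v)]+A[\nabla^2v]\big\rangle. \tag{7}
$$

If $A$ is positive semidefinite, the right side is at least $-2\|s\|\|e(v)\|+\kappa\|e(v)\|^2\ge-\|s\|^2/\kappa$. Hence $\inf F=F(0)+O(f^2)$.

If $C^*=C^{eq}$, then $s=0$, so $v=0$ is an equilibrium for every $A$. Any other equilibrium $v$ has $F(v)=F(0)$, because $\frac{d}{dt}F(tv)=0$ at $t=1$.

In both cases $W_M(g)=F(0)+O(f^2)$. Since $\langle e(q)\rangle=0$, this reads

$$
W_M(g)=C^{eq}[e(a)]+\langle C^{eq}[e(q)]\rangle+A[\chi]+O(f^2). \tag{8}
$$

**Step 3: subtraction.** From $q_{h,i}=\chi_{ijh}x_j$ and $\chi_{ijh}=\chi_{jih}$,

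$$
-f\langle\tilde C[e(q)]\rangle=-f\,\tilde C_{ihln}J_{jm}\,\chi_{ijh}\chi_{lmn}=A^\circ[\chi]. \tag{9}
$$

So (6) minus (8) is (3). The tensor $\chi$ ranges over all third-order tensors symmetric in the first two indices, and $A^\circ-A$ is a symmetric bilinear form on this space. By polarization, $(A^\circ-A)[\chi]=o(f)$ for every $\chi$ exactly when $A^\circ-A=o(f)$.

**The sign.** Suppose $\tilde C$ is negative definite. The identity $q_{h,ij}=e(q)_{hi,j}+e(q)_{hj,i}-e(q)_{ij,h}$ shows that $e(q)\not\equiv0$ when $\chi\ne0$. Then $A^\circ[\chi]>0$ by (9).

Conversely, suppose $A^\circ$ is positive definite, and let $\xi\neq0$ be a symmetric matrix. The field $q_h=x_1(\xi x)_h-\frac12\delta_{h1}\,x\cdot\xi x$ has strain $x_1\xi$. Then (9) gives $-f\langle x_1^2\rangle\tilde C[\xi]>0$. $\qquad\blacksquare$

## 4. Scope of the statement

Nothing in this section is used in the proof. The first two observations show that the body force cannot simply be left out of the "if and only if".

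**Data with $b=0$ do not determine $A$.** Define the linear map $L\chi=\operatorname{div}(C^1e(q))$. It is nonzero. Indeed, for $q=|x|^2c$ with a constant vector $c\ne0$, we have $c\cdot L\chi=2C^1_{ijhj}c_ic_h>0$.

If $b=0$, then $L\chi=\operatorname{div}((C^1-C^*)e(q))=O(f)$. By (3), the tensor defined by

$$
A[\chi]=A^\circ[\chi]+f|L\chi|^2
$$

therefore also has mismatch $o(f)$ on all such data. Yet $A-A^\circ$ is not $o(f)$. So the freedom to choose $C^*=C^1+O(f)$, invoked in step (viii) of [1], does not give uniqueness.

**Without the force, the match fails for unrestricted data.** Let $\Omega$ be the unit ball, $D$ a concentric ball, and $C^2=\frac12C^1$. Then GP1–GP3 hold. Taking $v=0$ in the definition of $W(a)$ gives $\tilde C\le-\frac12C^1$. By (9), $A^\circ/f$ is uniformly positive definite. The same holds for $A/f$ whenever $A=A^\circ+o(f)$ and $f$ is small.

Prescribe $g=|x|^2c$ with $c\neq0$, and apply no body force. On $\partial\Omega$ this is the translation $c$, so the composite stores no energy. The Mindlin solid stores at least

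$$
\inf_{v\in H^2_0}\langle A[\chi+\nabla^2v]\rangle=A[\chi],
$$

which is bounded below by a positive multiple of $f$. The mismatch is therefore not $o(f)$.

**Remark 1 (first-order moduli).** In [1], $\tilde C$ is a fixed tensor, and $C^1+f\tilde C$ reproduces the energies $W(a)$ to first order in $f$. With that convention, the first identity in (2) acquires an error $o(f)$, and so do (6) and (3). For small $f$ nothing else changes, and $A^\circ$ is then exactly linear in $f$.

**Remark 2 (arbitrary $A$ and $C^*$).** The proof gives (3) with $F(0)$, the energy of the polynomial field $g$, in place of $W_M(g)$, for every $A$ and every $C^*=C^1+O(f)$. By (7), any equilibrium $v$ satisfies

$$
F(v)-F(0)=\langle s\cdot e(v)\rangle=O(f\|e(v)\|).
$$

So (3) also holds, with remainder $o(f)$, along any family of equilibria whose strains approach $e(g)$ in $L^2$.
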